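# The Balmer spectrum of global representations of finite nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Balmer spectrum, and classify the thick tensor ideals, of compact derived global representations for every quotient-closed family of finite nilpotent groups. This includes the families of all finite abelian groups, all finite $p$-groups and all finite nilpotent groups. The same theorem covers families of bounded rank. For abelian $p$-groups the spectrum is an explicit space of infinite partitions, of Cantor–Bendixson rank exactly $\omega^2$. Among families closed under subgroups, quotients and products, our description holds precisely for those consisting of nilpotent groups.

## 1. Introduction

### 1.1. Setting

Fix a field $k$ of characteristic zero. Write $G\gg H$ if there is a surjective homomorphism $G\to H$.

A *family* is an isomorphism-closed class $\mathcal U$ of finite groups that contains the trivial group and is *widely closed*: if $G$, $G/N$ and $G/N'$ lie in $\mathcal U$, then so does $G/(N\cap N')$. Every nonempty class closed under quotients is a family. We regard $\mathcal U$ as a category whose morphisms are conjugacy classes of surjections.

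Let $\mathsf D(\mathcal U)$ be the derived category of $\mathrm{Fun}(\mathcal U^{\mathrm{op}},\mathrm{Mod}_k)$, with the pointwise tensor product. Let $\mathsf K(\mathcal U)$ be its subcategory of compact objects, and let $\mathrm{Spc}(\mathcal U)$ be the Balmer spectrum of $\mathsf K(\mathcal U)$ [Ba]. Its points are the prime thick tensor ideals, and the sets $U(X)=\{\mathfrak p: X\in\mathfrak p\}$ form a basis of quasi-compact open sets. We write $\langle-\rangle$ for the thick tensor ideal generated by some objects, and put
$$\mathrm{hsupp}(X)=\{G\in\mathcal U: X(G)\not\simeq0\}.$$

### 1.2. Previous results

Building on [PS, B1], Barrero, Barthel, Pol, Strickland and Williamson [B2] computed $\mathrm{Spc}(\mathcal U)$ in the following cases:

- essentially finite families, a case going back to F. Xu [XF];
- families with an essentially finite reflective filtration, notably the $r$-submultiplicative families of $r$-generated groups;
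- elementary abelian $p$-groups.

For the family of all finite abelian $p$-groups they proved that the spectrum has infinite Krull dimension and Cantor–Bendixson rank at least $\omega$. They mention, without stating it, a conjectural description of its underlying set. They describe the case of all finite abelian groups as a goal that seems "currently out of reach", and leave open whether that spectrum is the product of the $p$-primary spectra.

P. Xu [X1, X2] has since determined the prime Serre ideals and the localizing ideals for some one-parameter families, including cyclic and elementary abelian $p$-groups. To my knowledge, [B2] remains the best result on $\mathrm{Spc}(\mathcal U)$.

### 1.3. New results

For a finite group $F$, let $\mathrm{var}(F)$ be the class of quotients of subgroups of finite powers of $F$. It is closed under subgroups, quotients and finite products. Recall Birkhoff's bound:
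$$\text{a $d$-generated group in $\mathrm{var}(F)$ has order at most } |F|^{|F|^d}. \tag{1.1}$$
To see this, lift the generators to $F^n$ and delete repeated coordinates.

Let $Z_\infty(G)$ denote the hypercentre of $G$, that is, the union of the upper central series.

**Definition.** A family $\mathcal U$ is *tame* if, for every finite group $F$, the orders $|G/Z_\infty(G)|$ with $G\in\mathcal U\cap\mathrm{var}(F)$ are bounded.

Every family of nilpotent groups is tame. By (1.1), so is every family of $r$-generated groups, and more generally every family in which all the groups $G/Z_\infty(G)$ are $r$-generated for a fixed $r$.

A *down-set* is a subclass $\mathcal W\subseteq\mathcal U$ such that $G\in\mathcal W$, $H\in\mathcal U$ and $G\gg H$ imply $H\in\mathcal W$. It is *directed* if it is nonempty and any two members are quotients of a third. Let $\mathrm{Dir}(\mathcal U)$ be the set of directed down-sets.

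A profinite group $\Gamma$ is *pro-$\mathcal U$* if its open normal subgroups $N$ with $\Gamma/N\in\mathcal U$ form a neighbourhood basis of $1$. Unlike [B2], we do not require $\Gamma$ to be finitely generated. The functor $X\mapsto X(\Gamma)=\operatorname{colim}_N X(\Gamma/N)$ is exact and monoidal, so
$$\mathfrak p_\Gamma=\{X\in\mathsf K(\mathcal U): X(\Gamma)\simeq0\}$$
is a prime ideal.

Let $\mathcal Q(\Gamma)\in\mathrm{Dir}(\mathcal U)$ consist of the continuous quotients of $\Gamma$ that lie in $\mathcal U$. Every $\mathcal V\in\mathrm{Dir}(\mathcal U)$ arises in this way: take the limit of a cofinal tower of surjections in $\mathcal V$.

For $G\in\mathcal U$, let $\nu_G(\Gamma)\in\mathbb N\cup\{\infty\}$ be the number of open normal subgroups of $\Gamma$ with quotient isomorphic to $G$. It equals $\sup_{T\in\mathcal Q(\Gamma)}\nu_G(T)$, so we also write it as $\nu_G(\mathcal V)$, where $\mathcal V=\mathcal Q(\Gamma)$.

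**Theorem A.** *Let $\mathcal U$ be a tame family.*

1. *The map $\mathfrak p\mapsto\mathcal V(\mathfrak p)=\{G: k[\mathcal U(-,G)]\notin\mathfrak p\}$ is a bijection $\mathrm{Spc}(\mathcal U)\to\mathrm{Dir}(\mathcal U)$, and it sends $\mathfrak p_\Gamma$ to $\mathcal Q(\Gamma)$. In particular, every prime is $\mathfrak p_\Gamma$ for some pro-$\mathcal U$ group $\Gamma$.*
2. *Every thick tensor ideal of $\mathsf K(\mathcal U)$ is radical. Moreover, $X\in\langle Y\rangle$ if and only if $\mathrm{hsupp}(X)\subseteq\mathrm{hsupp}(Y)$.*
3. *Suppose that $\mathcal U$ is closed under quotients, or consists of $r$-generated groups for a fixed $r$. Then the topology of $\mathrm{Spc}(\mathcal U)$ is generated by the open sets*
$$O^0_G=\{\mathfrak p_\Gamma:\nu_G(\Gamma)=0\},\qquad O^1_G=\{\mathfrak p_\Gamma:\nu_G(\Gamma)=1\}\qquad(G\in\mathcal U).$$

By part (2) and [Ba, Theorem 4.10], the thick tensor ideals correspond bijectively to the Thomason subsets of this space. Theorem A covers both the $r$-submultiplicative and the elementary abelian cases of [B2], and its proof uses neither.

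To describe the abelian case, let $\mathcal P$ be the set of sequences $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ in $\mathbb N\cup\{\infty\}$, ordered termwise. A *partition* is such a sequence with finite sum. Put $\Gamma_\lambda=\prod_i\mathbb Z_p/p^{\lambda_i}$, where $p^\infty=0$. For $\lambda\in\mathcal P$, an integer $n\ge1$ and a partition $\gamma$ with $\gamma_1\le n$, put
$$D(\lambda)=\{\mu\in\mathcal P:\mu\le\lambda\},\qquad E(n,\gamma)=\{\mu\in\mathcal P:\min(\mu,n)=\gamma\},$$
where the minimum is taken termwise.

**Theorem B.**

1. *Let $\mathcal U$ be a quotient-closed family of $p$-groups, and let $\Gamma,\Delta$ be pro-$\mathcal U$ groups. If $\Gamma$ is topologically finitely generated, then $\mathfrak p_\Gamma$ is a maximal prime. Otherwise $\mathfrak p_\Gamma\subseteq\mathfrak p_\Delta$ if and only if $\mathcal Q(\Delta)\subseteq\mathcal Q(\Gamma)$.*
2. *For each prime $p$, let $\mathcal U_p$ be a quotient-closed family of $p$-groups. Let $\mathcal U$ consist of the finite nilpotent groups whose Sylow $p$-subgroup lies in $\mathcal U_p$ for every $p$. Then $\mathrm{Spc}(\mathcal U)\cong\prod_p\mathrm{Spc}(\mathcal U_p)$.*
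3. *For the family of all finite abelian $p$-groups, $\lambda\mapsto\mathfrak p_{\Gamma_\lambda}$ is a bijection from $\mathcal P$ to the spectrum. The sets $D(\lambda)$ and $E(n,\gamma)$ form a basis of its topology. The homological supports of compact objects are exactly the sets of partitions lying outside a finite union of these basic sets.*
4. *The space $\mathcal P$ has Cantor–Bendixson rank exactly $\omega^2$.*

*In particular, the spectrum for the family of all finite abelian groups is $\prod_p\mathcal P$.*

The last theorem shows that nilpotence is the exact boundary for families closed under subgroups, quotients and products.

**Theorem C.** *Let $\mathcal U$ be a quotient-closed family containing $\mathrm{var}(F)$ for some non-nilpotent finite group $F$. Then:*

1. *there are compact $X,Y$ with $\mathrm{hsupp}(X)\subseteq\mathrm{hsupp}(Y)$ but $X\notin\sqrt{\langle Y\rangle}$;*
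2. *the map $\mathfrak p\mapsto\mathcal V(\mathfrak p)$ is not injective;*
3. *some prime is not of the form $\mathfrak p_\Gamma$.*

We do not compute the spectrum for the families in Theorem C, which include the family of all finite groups.

If $k=\mathbb Q$ and $\mathcal U$ is closed under subgroups and quotients, then $\mathsf D(\mathcal U)$ is monoidally equivalent to the category of rational $\mathcal U$-global spectra ([B2, §3], extending work of Schwede and Wimmer). All three theorems therefore apply to rational global spectra.

## 2. Perfect complexes

In this section $\mathcal U$ is any family. For $G\in\mathcal U$ and a finite-dimensional representation $V$ of $\mathrm{Out}(G)$, put
$$e_G=k[\mathcal U(-,G)],\qquad e_{G,V}=V\otimes_{k[\mathrm{Out}(G)]}e_G,\qquad \bar e_G=e_{G,k}.$$
The tensor unit is $\mathbb 1=e_1$. We use the following basic facts from [PS, B1], which are collected in [B2, §§1–2].

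- We have $\mathrm{Hom}(e_{G,V},M)=\mathrm{Hom}_{\mathrm{Out}(G)}(V,M(G))$.
- Every finitely generated projective is a finite sum of objects $e_{G,V}$ with $V$ irreducible. Each such $e_{G,V}$ is a summand of $e_G$.
- The objects $e_G$ compactly generate $\mathsf D(\mathcal U)$. Up to isomorphism, the compact objects are the *perfect complexes*, meaning the bounded complexes of finitely generated projectives.

Differentials lower degree. We always decompose the terms of a perfect complex as above, and say that $G$ *occurs* in the complex if some summand is of the form $e_{G,V}$. By the Krull–Schmidt theorem this does not depend on the decomposition.

The group $\mathrm{Out}(G)$ acts freely on $\mathcal U(T,G)$, and the orbits correspond to the normal subgroups $N\lhd T$ with $T/N\cong G$. Choose a surjection $\alpha_N:T\to G$ with kernel $N$ for each such $N$. Identifying $e_{G,V}(G)$ with $V$, we get
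$$e_{G,V}(T)=\bigoplus_N\alpha_N^*V,\qquad\text{with each $\alpha_N^*$ injective.} \tag{2.1}$$

Passing to colimits, $e_G(\Gamma)\ne0$ if and only if $G\in\mathcal Q(\Gamma)$. Thus $\mathcal V(\mathfrak p_\Gamma)=\mathcal Q(\Gamma)$. Also, $\bar e_G(\Gamma)$ has as a basis the open normal subgroups of $\Gamma$ with quotient isomorphic to $G$.

**Lemma 2.1** (cf. [PS, §4]). *Every group occurring in $e_G\otimes e_H$ is isomorphic to a subgroup of $G\times H$ that surjects onto both factors.*

*Proof.* A basis of $(e_G\otimes e_H)(T)$ is given by the conjugacy classes of homomorphisms $T\to G\times H$ that surject onto both factors. Decompose the functor according to the conjugacy class of the image $L$. If $L$ arises, then $L\in\mathcal U$ by wide closure. The corresponding summand is the object of coinvariants of $e_L$ under the normalizer of $L$ in $G\times H$, and this is a summand of $e_L$. ∎

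A component $e_{G,V}\to e_{H,W}$ of a differential can be nonzero only if $G\gg H$. Call a perfect complex *minimal* if every such component with $G\cong H$ is zero. These are the thin complexes of [B1]. For a down-set $\mathcal W$, define the thick tensor ideal
$$I_{\mathcal W}=\{X\in\mathsf K(\mathcal U): X(G)\simeq0\text{ for all }G\in\mathcal W\}.$$

**Lemma 2.2.** *Every perfect complex is homotopy equivalent to a minimal one in which no new groups occur. A minimal complex lies in $I_{\mathcal W}$ if and only if no member of $\mathcal W$ occurs in it. Consequently $I_{\mathcal W}=\langle e_G:G\notin\mathcal W\rangle$.*

*Proof.* By Schur's lemma, a nonzero component with $G\cong H$ is invertible. Gaussian elimination removes its source and target without changing the homotopy type. After finitely many steps the complex is minimal.

Let $M$ be minimal. If no member of $\mathcal W$ occurs in $M$, then $M$ vanishes on $\mathcal W$. Otherwise choose an occurring $G\in\mathcal W$ of least order. Only summands of the form $e_{G,V}$ contribute to $M(G)$. Hence $M(G)$ is nonzero and has zero differential, so $M\notin I_{\mathcal W}$. ∎

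For multiplicative global families, [B1] shows that a torsion-free class in $H_*(X)(T)$ forces $e_T\in\langle X\rangle$. The following variant, for classes in the top degree, holds in every family.

**Lemma 2.3.** *Let $M$ be a perfect complex with $M_i=0$ for $i>n$. If $M_n(T)$ contains a nonzero cycle $x$, then $e_T\in\langle M\rangle$. In particular, $e_T\in\langle e_G\rangle$ whenever $T\gg G$.*

*Proof.* Since $M_n$ embeds in a finite sum of objects $e_G$, there is a map $f:M_n\to e_G$ with $f(x)\ne0$. Choose $\beta\in\mathcal U(T,G)$ whose coefficient $c$ in $f(x)$ is nonzero. Define $\rho:e_T\otimes e_G\to e_T$ by
$$\rho([\gamma]\otimes[\alpha])=\begin{cases}[\gamma]&\text{if $\alpha=\beta\gamma$ in $\mathcal U$},\\0&\text{otherwise.}\end{cases}$$
This is natural, because for any morphism $\delta$ of $\mathcal U$ we have $\alpha\delta=\beta\gamma\delta$ if and only if $\alpha=\beta\gamma$.

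The cycle $[\mathrm{id}_T]\otimes x$ defines a chain map $\Sigma^ne_T\to e_T\otimes M$. The map $\rho\circ(1\otimes f)$ defines a chain map $e_T\otimes M\to\Sigma^ne_T$, because $M_{n+1}=0$. Their composite is multiplication by $c$. Thus $\Sigma^ne_T$ is a retract of $e_T\otimes M$. ∎

## 3. Two lemmas on finite groups

Fix a tame family $\mathcal U$ and $\mathcal V\in\mathrm{Dir}(\mathcal U)$. Let $\mathcal V^*$ be the class of all quotients of members of $\mathcal V$, and put
$$\pi=\{p\text{ prime}: C_p^n\in\mathcal V^*\text{ for all }n\}.$$

**Lemma 3.1.** *If $G\in\mathcal V^*$ and $p\in\pi$, then $G\times C_p\in\mathcal V^*$.*

*Proof.* Choose $n$ with $p^n>|\mathrm{Hom}(G,C_p)|$. By directedness, some $T\in\mathcal V$ surjects onto both $G$ and $C_p^n$. By counting, some homomorphism $T\to C_p$ is nontrivial on the kernel of $T\to G$. The resulting map $T\to G\times C_p$ is surjective. ∎

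Let $Z_\pi(G)$ be the Hall $\pi$-subgroup of the nilpotent group $Z_\infty(G)$, and put $\bar G=G/Z_\pi(G)$. We use three standard properties of the hypercentre.

- A surjection $G\to H$ maps $Z_\infty(G)$ into $Z_\infty(H)$. It therefore maps $Z_\pi(G)$ into $Z_\pi(H)$ and induces a surjection $\bar G\to\bar H$.
- We have $Z_\infty(\bar G)=Z_\infty(G)/Z_\pi(G)$, which is a $\pi'$-group.
- A nontrivial normal subgroup of $G$ contained in $Z_\infty(G)$ meets the centre nontrivially.

**Lemma 3.2.** *Let $F$ be a finite group and put $\mathcal V_F=\mathcal V\cap\mathrm{var}(F)$. There is $B\in\mathcal V_F$ such that every surjection $G\to B$ with $G\in\mathcal V_F$ has kernel contained in $Z_\pi(G)$. Under the hypothesis of Theorem A(3), we can also arrange that $\nu_B(\mathcal V)=1$.*

*Proof.* We first bound $|\bar G|$ for $G\in\mathcal V_F$. By tameness, there is a constant $b$ with
$$|\bar G/Z_\infty(\bar G)|=|G/Z_\infty(G)|\le b.$$
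Choose $c$ such that $C_p^{c+1}\notin\mathcal V^*$ for each of the finitely many primes $p\notin\pi$ dividing $|F|$. Then the largest abelian $\pi'$-quotient $A$ of $\bar G$ is generated by $c$ elements. So there is a subgroup $H\le\bar G$, generated by $b+c$ elements, that surjects onto both $\bar G/Z_\infty(\bar G)$ and $A$.

Suppose that $H$ lies in a maximal subgroup $L$ of $\bar G$. Then $Z_\infty(\bar G)\not\subseteq L$. Let $Z_i$ be the first term of the upper central series of $\bar G$ not contained in $L$. Since $[Z_i,L]\subseteq Z_{i-1}\subseteq L$, the subgroup $L$ is normal in $LZ_i=\bar G$. Hence $\bar G/L$ has prime order. This prime divides $|Z_i|$, so it is not in $\pi$. Thus $\bar G\to\bar G/L$ factors through $A$, which contradicts $H\subseteq L$.

Therefore $H=\bar G$, and (1.1) bounds $|\bar G|$.

Choose $B\in\mathcal V_F$ with $|\bar B|$ maximal. For any surjection $\phi:G\to B$ with $G\in\mathcal V_F$, the induced surjection $\bar G\to\bar B$ is bijective. Hence $\ker\phi\subseteq Z_\pi(G)$.

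If $\mathcal U$ is quotient-closed, replace $B$ by $\bar B$. If $\mathcal U$ consists of $r$-generated groups, then $\pi$ is empty. In both cases $Z_\pi(B)=1$, so every $\phi$ as above has kernel exactly $Z_\pi(G)$.

Now suppose that $T\in\mathcal V$ and $T/N_1\cong T/N_2\cong B$. The group $G=T/(N_1\cap N_2)$ embeds in $B\times B$, and lies in $\mathcal V_F$ by wide closure. The images of $N_1$ and $N_2$ in $G$ both equal $Z_\pi(G)$, so $N_1=N_2$. Thus $\nu_B(\mathcal V)=1$. ∎

## 4. The key dichotomy

**Proposition 4.1.** *Let $\mathcal U$ be tame, $\mathcal V\in\mathrm{Dir}(\mathcal U)$ and $X\in\mathsf K(\mathcal U)$. Then one of the following holds.*

*(i) There is $B\in\mathcal V$ with $e_B\otimes X\in I_{\mathcal V}$. Under the hypothesis of Theorem A(3), $B$ can be chosen with $\nu_B(\mathcal V)=1$.*

*(ii) There is $T\in\mathcal V$ with $e_T\in\langle X,I_{\mathcal V}\rangle$.*

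*Proof.* Represent $X$ by a perfect complex, and let $F$ be the product of the groups occurring in it. Take $B$ from Lemma 3.2. By Lemmas 2.1 and 2.2, $e_B\otimes X$ is equivalent to a minimal complex $M$ in which every occurring group lies in $\mathrm{var}(F)$ and surjects onto $B$.

Let $M'\subseteq M$ consist of the summands $e_{G,V}$ with $G\in\mathcal V$. It is a subcomplex because $\mathcal V$ is a down-set, and $M/M'\in I_{\mathcal V}$. If $M'=0$, then (i) holds.

Assume that $M'\neq0$. Since $M'\in\langle X,I_{\mathcal V}\rangle$, by Lemma 2.3 it suffices to find a nonzero cycle in $M'_n(T)$, where $n$ is the top degree of $M'$ and $T\in\mathcal V$.

Choose a summand $e_{G,V}$ of $M'_n$ and a nonzero element $v\in V=e_{G,V}(G)$. By minimality and (2.1),
$$dv=\sum_{j=1}^m\beta_j^*w_j,$$
where $m\geq 0$, each $\beta_j:G\to H_j$ is a *non-injective* surjection onto a group occurring in $M'$, and $w_j\in M'_{n-1}(H_j)$.

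Each $H_j$ surjects onto $B$, so Lemma 3.2 gives $\ker\beta_j\subseteq Z_\pi(G)$. Hence $\ker\beta_j$ contains a subgroup $A_j$ that is central in $G$ and has prime order belonging to $\pi$. Form the external direct product
$$\widetilde G=G\times A_1\times\cdots\times A_m.$$
By repeated use of Lemma 3.1, there is a surjection $\gamma:T\to\widetilde G$ with $T\in\mathcal V$.

For $S\subseteq\{1,\dots,m\}$, define
$$\alpha_S:\widetilde G\to G,\qquad \alpha_S(g,a_1,\dots,a_m)=g\prod_{j\in S}a_j.$$
This is a surjective homomorphism because the $A_j$ are central. Put
$$x=\sum_S(-1)^{|S|}(\alpha_S\gamma)^*v\ \in\ e_{G,V}(T)\subseteq M'_n(T).$$

The direct factor $A_j$ of $\widetilde G$ lies in $\ker\alpha_S$ exactly when $j\notin S$. So the maps $\alpha_S\gamma$ have pairwise distinct kernels, and $x\ne0$ by (2.1).

On the other hand, $\beta_j\alpha_S=\beta_j\alpha_{S\cup\{j\}}$, because $\beta_j$ kills $A_j$. Therefore each inner sum in
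$$dx=\sum_{j=1}^m\sum_S(-1)^{|S|}(\beta_j\alpha_S\gamma)^*w_j$$
cancels in pairs. So $x$ is a nonzero cycle, and (ii) holds. ∎

## 5. Proof of Theorem A

### 5.1. The points

Let $\mathfrak p$ be a prime and put $\mathcal V=\mathcal V(\mathfrak p)$. This class contains the trivial group, and it is a down-set by Lemma 2.3. If $G,H\in\mathcal V$, then $e_G\otimes e_H\notin\mathfrak p$. So $e_L\notin\mathfrak p$ for some $L$ occurring in this product, and $L$ surjects onto $G$ and $H$ by Lemma 2.1. Thus $\mathcal V$ is directed. By Lemma 2.2 we have $I_{\mathcal V}\subseteq\mathfrak p$.

We claim that
$$\mathfrak p=\{X: e_B\otimes X\in I_{\mathcal V}\text{ for some }B\in\mathcal V\}. \tag{5.1}$$
The inclusion $\supseteq$ holds because $\mathfrak p$ is prime. If $X\in\mathfrak p$, then alternative (ii) of Proposition 4.1 would give $e_T\in\mathfrak p$ with $T\in\mathcal V$, which is impossible. So (i) holds, and this proves (5.1).

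Hence $\mathfrak p$ is determined by $\mathcal V(\mathfrak p)$. Every directed down-set is of the form $\mathcal Q(\Gamma)=\mathcal V(\mathfrak p_\Gamma)$, so part (1) follows.

Write $\mathfrak p_{\mathcal V}$ for the prime corresponding to $\mathcal V$. Formula (5.1) says that
$$X\in\mathfrak p_{\mathcal V}\iff\text{for some }B\in\mathcal V,\ \ X(H)\simeq0\text{ for all }H\in\mathcal V\text{ with }H\gg B. \tag{5.2}$$

### 5.2. The ideals

Let $J$ be a thick tensor ideal and let $X\in\mathsf K(\mathcal U)\setminus J$. We construct a prime that contains $J$ but not $X$.

Call a down-set $\mathcal W$ *essential* if $X\notin\langle J,I_{\mathcal W}\rangle$. Then $\mathcal U$ is essential and $\varnothing$ is not. For a chain of down-sets $\mathcal W_i$, Lemma 2.2 gives $I_{\bigcap\mathcal W_i}=\bigcup I_{\mathcal W_i}$. So the intersection of a chain of essential down-sets is essential. By Zorn's lemma there is a minimal essential down-set $\mathcal V$.

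We need a reformulation of this notion. Let $\mathcal L$ be the localizing subcategory of $\mathsf D(\mathcal U)$ generated by $J$. It is a tensor ideal, since $\mathsf D(\mathcal U)$ is compactly generated. Let $\chi_{\mathcal W}$ be the quotient of $\mathbb 1$ that equals $k$ on $\mathcal W$ and zero elsewhere. We claim that
$$X\in\langle J,I_{\mathcal W}\rangle\iff X\otimes\chi_{\mathcal W}\in\mathcal L. \tag{5.3}$$

The forward implication holds because tensoring with $\chi_{\mathcal W}$ kills $I_{\mathcal W}$.

For the converse, the kernel of $\mathbb 1\to\chi_{\mathcal W}$ vanishes on $\mathcal W$. It therefore has a resolution by sums of objects $e_G$ with $G\notin\mathcal W$. So if $X\otimes\chi_{\mathcal W}\in\mathcal L$, then $X$ lies in the localizing subcategory generated by $J$ and $I_{\mathcal W}$. A compact object in the localizing subcategory generated by a set of compact objects lies in the thick subcategory they generate [Ne, Lemma 2.2]. This proves (5.3).

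For $G\in\mathcal V$, put $\mathcal V^G=\{H\in\mathcal V:H\not\gg G\}$. This is a down-set properly contained in $\mathcal V$, so it is not essential.

*The down-set $\mathcal V$ is directed.* Otherwise $\mathcal V=\mathcal V^G\cup\mathcal V^H$ for some $G,H\in\mathcal V$. There is then an exact sequence
$$0\to\chi_{\mathcal V}\to\chi_{\mathcal V^G}\oplus\chi_{\mathcal V^H}\to\chi_{\mathcal V^G\cap\mathcal V^H}\to0.$$
After tensoring with $X$, the last two terms lie in $\mathcal L$, by minimality and (5.3). So does the first, contradicting that $\mathcal V$ is essential.

*We have $X\notin\mathfrak p_{\mathcal V}$.* Otherwise (5.2) gives $B\in\mathcal V$ such that $X\otimes\chi_{\mathcal V}\to X\otimes\chi_{\mathcal V^B}$ is a quasi-isomorphism. Its target lies in $\mathcal L$, which gives the same contradiction.

*We have $J\subseteq\mathfrak p_{\mathcal V}$.* Suppose that $Y\in J\setminus\mathfrak p_{\mathcal V}$. Proposition 4.1 and (5.1) give $T\in\mathcal V$ with $e_T\in\langle J,I_{\mathcal V}\rangle$. The ideal $I_{\mathcal V^T}$ is generated by the $e_H$ with $H\notin\mathcal V$ or $H\gg T$. By Lemma 2.3 it is contained in $\langle J,I_{\mathcal V}\rangle$. Hence
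$$X\in\langle J,I_{\mathcal V^T}\rangle\subseteq\langle J,I_{\mathcal V}\rangle,$$
again a contradiction.

So every thick tensor ideal is an intersection of primes, and is therefore radical.

If $\mathrm{hsupp}(X)\subseteq\mathrm{hsupp}(Y)$, then by (5.2) every prime containing $Y$ contains $X$. Hence $X\in\langle Y\rangle$. The converse holds because evaluation at a group is exact and monoidal. This proves part (2).

### 5.3. The topology

We have $O_G^0=U(e_G)$. The augmentation $\bar e_G\to\mathbb 1$ is an isomorphism at $\Gamma$ exactly when $\nu_G(\Gamma)=1$, so $O_G^1=U(\mathrm{cone}(\bar e_G\to\mathbb 1))$. Both sets are therefore open.

Conversely, let $X\in\mathfrak p_{\mathcal V}$. As in §5.1, alternative (i) of Proposition 4.1 holds. So there is $B$ with $\nu_B(\mathcal V)=1$ and $e_B\otimes X\in I_{\mathcal V}$. Let $G_1,\dots,G_m$ be the groups occurring in a minimal model of $e_B\otimes X$. By Lemma 2.2, none of them lies in $\mathcal V$. Thus
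$$\mathfrak p_{\mathcal V}\in O_B^1\cap O^0_{G_1}\cap\cdots\cap O^0_{G_m}.$$

Any prime in this intersection contains every $e_{G_i}$, and hence contains $e_B\otimes X$. It does not contain $e_B$, so it contains $X$. The intersection is therefore contained in $U(X)$. This proves part (3). ∎

## 6. Proof of Theorem B

### 6.1. Inclusions of primes

An inclusion $\mathfrak p\subseteq\mathfrak q$ holds exactly when every open set containing $\mathfrak p$ contains $\mathfrak q$. By Theorem A(3),
$$\mathfrak p_{\mathcal V}\subseteq\mathfrak p_{\mathcal W}\iff\mathcal W\subseteq\mathcal V\text{ and $\mathcal W$ contains every $B$ with }\nu_B(\mathcal V)=1. \tag{6.1}$$

Let $\mathcal U$ be a quotient-closed family of $p$-groups and let $\mathcal V=\mathcal Q(\Gamma)$.

Suppose that $\Gamma$ is topologically finitely generated, and let $G\in\mathcal V$. By (1.1), there is an open normal subgroup $N$ of largest index such that $B=\Gamma/N\in\mathrm{var}(G)$. The open normal subgroups with quotient in $\mathrm{var}(G)$ are closed under finite intersections, so they all contain $N$. Hence $\nu_B(\Gamma)=1$ and $B\gg G$. By (6.1), an inclusion $\mathfrak p_{\mathcal V}\subseteq\mathfrak p_{\mathcal W}$ forces $G\in\mathcal W$. As $G$ was arbitrary, it forces $\mathcal W=\mathcal V$.

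Suppose instead that $\Gamma$ is not topologically finitely generated. Its Frattini quotient is then infinite, so $\pi=\{p\}$. Let $1\ne B\in\mathcal V$, and let $A\le B$ be central of order $p$. By Lemma 3.1, $B\times A\in\mathcal V$. The surjections $(b,a)\mapsto b$ and $(b,a)\mapsto ba$ onto $B$ have different kernels, so $\nu_B(\mathcal V)\ge2$. The second condition in (6.1) is therefore automatic. This proves (1).

### 6.2. The product formula

For nilpotent groups, $G\gg H$ if and only if $G_p\gg H_p$ for all $p$, where the subscript denotes the Sylow subgroup. So $\mathcal V\mapsto(\mathcal V\cap\mathcal U_p)_p$ is a bijection $\mathrm{Dir}(\mathcal U)\to\prod_p\mathrm{Dir}(\mathcal U_p)$.

Normal subgroups also decompose into their Sylow subgroups. With the convention $0\cdot\infty=0$, this gives
$$\nu_G(\mathcal V)=\prod_{p\,\mid\,|G|}\nu_{G_p}(\mathcal V\cap\mathcal U_p).$$
Thus $O^0_G=\bigcup_pO^0_{G_p}$ and $O^1_G=\bigcap_pO^1_{G_p}$, where $p$ runs over the primes dividing $|G|$. The topology is therefore generated by the sets $O^0_G$ and $O^1_G$ with $G$ of prime power order. By Theorem A(3) for each $\mathcal U_p$, this is the product topology. This proves (2).

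### 6.3. Abelian $p$-groups

The finite abelian $p$-groups are the groups $\Gamma_\gamma$ with $\gamma$ a partition, and $\Gamma_\gamma\in\mathcal Q(\Gamma_\lambda)$ if and only if $\gamma\le\lambda$. A directed down-set of partitions consists of all partitions below its termwise supremum. So Theorem A(1) identifies the spectrum with $\mathcal P$.

For finite $m$, the set $\{\mu:\mu_i\le m\}$ equals $O^0_G$ with $G=(\mathbb Z/p^{m+1})^i$. A sequence in $\mathcal P$ drops only finitely often, so $D(\lambda)$ is a finite intersection of such sets. Also,
$$E(n,\gamma)=O^1_{\Gamma_\gamma}\cap D(\gamma^+),$$
where $\gamma^+$ is obtained from $\gamma$ by replacing each entry equal to $n$ by $\infty$. Indeed, $E(n,\gamma)=\{\mu:\gamma\le\mu\le\gamma^+\}$, and for $\mu$ in this set the only open subgroup of $\Gamma_\mu$ with quotient $\Gamma_\gamma$ is $p^n\Gamma_\mu$. Since $U(X)\cap U(Y)=U(X\oplus Y)$, each $D(\lambda)$ and each $E(n,\gamma)$ has the form $U(X)$.

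These sets form a basis, for the following reasons.

- If $\lambda$ has no zero entry, then $D(\lambda)$ is its smallest neighbourhood, by part (1).
- If $\lambda$ has a zero entry, then the sets $E(n,\min(\lambda,n))$ form a neighbourhood basis of $\lambda$. This follows from Theorem A(3), because $\nu_G(\Gamma_\mu)$ depends only on $\min(\mu,n)$ when $p^nG=0$.

Every $U(X)$ is quasi-compact, and $U(X)\cup U(Y)=U(X\otimes Y)$. So the sets $U(X)$ are exactly the finite unions of basic sets. Since $\mathrm{hsupp}(X)$ is the set of partitions outside $U(X)$, part (3) follows.

### 6.4. The Cantor–Bendixson rank

Let $\delta^\alpha\mathcal P$ be the $\alpha$-th Cantor–Bendixson derivative. Write $\mathrm{rk}(\lambda)=\alpha$ if $\lambda\in\delta^\alpha\mathcal P\setminus\delta^{\alpha+1}\mathcal P$. As in [B2], the rank of the space is the supremum of the $\alpha$ with $\delta^\alpha\mathcal P\neq\varnothing$. Let $a=a(\lambda)$ be the number of infinite entries of $\lambda$.

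Suppose first that $\lambda$ has a zero entry. For large $n$, all other points of $E(n,\min(\lambda,n))$ have fewer than $a$ infinite entries. If $a\ge1$, some of them have exactly $a-1$. By induction, $\mathrm{rk}(\lambda)=a$.

If $\lambda$ has no zero entry, then $D(\lambda)$ is its smallest neighbourhood. Hence
$$\mathrm{rk}(\lambda)=\sup_{\mu<\lambda}(\mathrm{rk}(\mu)+1), \tag{6.2}$$
provided that the ranks on the right are defined.

Suppose also that $\lambda\ne(\infty,\infty,\dots)$. Let $l\ge1$ be its eventual value, and put $s=\sum_{i>a}(\lambda_i-l)$. Then $a$, $l$ and $s$ are finite. We show, by induction on the ordinal
$$f(\lambda)=1+\omega\cdot(a+l-1)+s,$$
that $\mathrm{rk}(\lambda)=f(\lambda)$.

Let $\mu<\lambda$. If $\mu$ has a zero entry, then $\mathrm{rk}(\mu)\le a<f(\lambda)$. Otherwise $a(\mu)\le a$ and $l(\mu)\le l$, and if both are equalities then $s(\mu)<s$. So $\mathrm{rk}(\mu)=f(\mu)<f(\lambda)$. By (6.2), $\mathrm{rk}(\lambda)\le f(\lambda)$.

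For the reverse inequality, apply (6.2) in each of the following cases.

- If $s>0$, lower by one the last entry exceeding $l$. This gives $\mu<\lambda$ with $f(\mu)+1=f(\lambda)$.
- If $s=0$ and $a\ge1$, replace the last infinite entry by $l+n$. The resulting points have ranks $1+\omega\cdot(a+l-2)+n$, whose supremum over $n$ is $f(\lambda)$.
- If $s=a=0$ and $l\ge2$, take $n$ entries equal to $l$ followed by the constant sequence $l-1$. The ranks of these points again have supremum $f(\lambda)$.
- If $\lambda=(1,1,\dots)$, then $\lambda$ is not isolated and $f(\lambda)=1$.

Finally, (6.2) gives $\mathrm{rk}(\infty,\infty,\dots)=\omega^2$, and every other point has smaller rank. This proves (4). ∎

## 7. Proof of Theorem C

We encode graphs by normal subgroups. The general idea of coding graphs in profinite groups is due to Cherlin, van den Dries and Macintyre, and to Ershov; see [FJ]. The construction below is self-contained.

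### 7.1. A small non-nilpotent group

Let $P_0$ be a non-nilpotent group of least order in $\mathrm{var}(F)$. Its proper subgroups and proper quotients are nilpotent. By Schmidt's theorem [Ro, 9.1.9], $P_0=Q\rtimes C$, where $Q$ is a $q$-group, $C$ is a cyclic $p$-group and $p\ne q$.

A finite group is nilpotent if its quotient by its centre, or by its Frattini subgroup, is nilpotent. Hence $Z(P_0)=\Phi(P_0)=1$. Since $\Phi(Q)\le\Phi(P_0)$, the group $Q$ is elementary abelian. If $C'\le C$ has index $p$, then $QC'$ is nilpotent, so $C'$ is central in $P_0$ and therefore trivial.

By Maschke's theorem, $Q$ has a nontrivial irreducible $\mathbb F_q[C_p]$-submodule $N$. This module is faithful, and $P=N\rtimes C_p$ satisfies $\mathrm{var}(P)\subseteq\mathcal U$.

### 7.2. Groups encoding cycles and a line

For $4\le n<\infty$, let $i$ range over $\mathbb Z/n$. For $n=\infty$, let it range over $\mathbb Z$. Put $A=\prod_i\mathbb Z/p$, with coordinate maps $a_i:A\to\mathbb Z/p$, and define
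$$S_i=\{a_i,\ a_i+a_{i+1},\ a_{i+1}\},\qquad S=\bigcup_iS_i.$$

Any two distinct elements of $S$ are linearly independent. In a dependent triple, every coordinate that appears must appear in at least two members. Since $n\ge4$, it follows that the dependent triples are exactly the $S_i$.

For $\psi\in S$, let $N_\psi$ be $N$ with $A$ acting through $\psi$. These simple modules have distinct kernels, so they are pairwise non-isomorphic. Put
$$W=\prod_{\psi\in S}N_\psi,\qquad \Gamma_n=W\rtimes A.$$
The map $(w,a)\mapsto(w_\psi,\psi(a))_\psi$ embeds $\Gamma_n$ as a closed subgroup of $\prod_SP$. So $\Gamma_n$ is pro-$\mathcal U$, and it is finite when $n<\infty$.

The subgroups
$$K_i=\Big(\prod_{\psi\notin S_i}N_\psi\Big)\rtimes(\ker a_i\cap\ker a_{i+1})$$
are open and normal. The quotient $R=\Gamma_n/K_i$ has the form $N^3\rtimes C_p^2$. Up to isomorphism it is independent of $n$ and $i$, and $C_p^2$ acts faithfully on $N^3$.

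For any profinite group $\Gamma$, define a graph $\Lambda(\Gamma)$ as follows. Its vertices are the open normal subgroups $K$ with $\Gamma/K\cong R$. Two distinct vertices $K,K'$ are adjacent if $KK'\ne\Gamma$.

**Lemma 7.1.** *The graph $\Lambda(\Gamma_n)$ is an $n$-cycle for finite $n$, and a two-way infinite path for $n=\infty$.*

*Proof.* Let $\phi:\Gamma_n\to R$ be a continuous surjection. Then $\phi(W)$ is the normal Sylow $q$-subgroup of $R$, and $\phi(A)$ is a Sylow $p$-subgroup.

The $N_\psi$ are pairwise non-isomorphic simple modules, so the open submodule $W\cap\ker\phi$ equals $\prod_{\psi\notin S'}N_\psi$ for a finite set $S'\subseteq S$. Comparing orders gives $|S'|=3$.

Since $\phi(A)$ acts faithfully on $\phi(W)$, we have $A\cap\ker\phi=\bigcap_{\psi\in S'}\ker\psi$. This subgroup has index $p^2$ in $A$, so $S'$ is dependent. Hence $S'=S_i$ for some $i$. Then $\ker\phi\supseteq K_i$, and equality follows by comparing indices.

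Both $K_i$ and $K_{i+1}$ lie in the proper subgroup $W\rtimes\ker a_{i+1}$, so they are adjacent. If $j\notin\{i-1,i,i+1\}$, then $S_i\cap S_j=\varnothing$ and $\{i,i+1\}\cap\{j,j+1\}=\varnothing$. In that case $K_iK_j$ contains both $W$ and $A$, so it equals $\Gamma_n$. ∎

### 7.3. Two compact objects

Let $\mathrm{Path}_m(\Gamma)$ be the set of sequences of $m$ distinct vertices of $\Lambda(\Gamma)$ in which consecutive vertices are adjacent. For $m\ge3$, let $\mathrm{Cyc}_m(\Gamma)$ be the subset in which the first and last vertices are also adjacent.

Taking preimages under a surjection preserves and reflects both equality and adjacency of vertices. Hence $k[\mathrm{Path}_m]$ and $k[\mathrm{Cyc}_m]$ are direct summands of $\bar e_R^{\otimes m}$, and so are finitely generated projective. Their values at a pro-$\mathcal U$ group $\Gamma$ are $k[\mathrm{Path}_m(\Gamma)]$ and $k[\mathrm{Cyc}_m(\Gamma)]$.

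Let $s,t:k[\mathrm{Path}_3]\to k[\mathrm{Path}_2]$ delete the last and the first vertex, respectively. Put
$$Y=\mathrm{cone}(s),\qquad X=\mathrm{cone}(s-2t).$$

**Lemma 7.2.** *Let $\Gamma$ be a pro-$\mathcal U$ group with $Y(\Gamma)\simeq0$.*

*(a) If $\Gamma$ is finite, then $X(\Gamma)\simeq0$.*

*(b) If $\Lambda(\Gamma)$ has an edge and no cycles, then $X(\Gamma)\not\simeq0$.*

*Proof.* By hypothesis, $s$ is a bijection $\mathrm{Path}_3(\Gamma)\to\mathrm{Path}_2(\Gamma)$. Put $\tau=ts^{-1}$, a self-map of the set $\mathrm{Path}_2(\Gamma)$. Then $X(\Gamma)\simeq0$ if and only if $1-2\tau$ is invertible on $k[\mathrm{Path}_2(\Gamma)]$.

In case (a), the determinant of $1-2\tau$ is an odd integer, so it is nonzero in $k$.

In case (b), choose $u\in\mathrm{Path}_2(\Gamma)$. The oriented edges $u,\tau u,\tau^2u,\dots$ form a non-backtracking walk in a forest, so they are distinct. If $(1-2\tau)x=u$, then for every $j$,
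$$x-2^j\tau^jx=\sum_{i=0}^{j-1}2^i\tau^iu.$$
The left side involves a bounded number of basis elements, while the right side involves $j$ of them. This is impossible for large $j$, so $1-2\tau$ is not surjective. ∎

### 7.4. Conclusion

By Lemma 7.1, $Y(\Gamma_n)\simeq0$ for all $4\le n\le\infty$.

*Proof of (1).* Lemma 7.2(a) gives $\mathrm{hsupp}(X)\subseteq\mathrm{hsupp}(Y)$. By Lemma 7.2(b), the prime $\mathfrak p_{\Gamma_\infty}$ contains $Y$ but not $X$.

For the other two parts, fix a nonprincipal ultrafilter on $\mathbb N$. Any sequence $(G_j)$ in $\mathcal U$ defines a prime ideal
$$\mathfrak q=\{Z\in\mathsf K(\mathcal U): Z(G_j)\simeq0\text{ for almost all }j\},$$
where "almost all" refers to the ultrafilter.

*Proof of (2).* Let $(G_j)$ be a cofinal tower of finite quotients of $\Gamma_\infty$. Then $\mathcal V(\mathfrak q)=\mathcal Q(\Gamma_\infty)=\mathcal V(\mathfrak p_{\Gamma_\infty})$. By Lemma 7.2(a), $Y\in\mathfrak q$ implies $X\in\mathfrak q$. This implication fails for $\mathfrak p_{\Gamma_\infty}$, so the two primes are different.

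*Proof of (3).* Take $G_j=\Gamma_{j+4}$. Then $\mathfrak q$ contains $X$, $Y$ and every $k[\mathrm{Cyc}_m]$, but it does not contain $k[\mathrm{Path}_2]$. If $\mathfrak q=\mathfrak p_\Gamma$, then $\Lambda(\Gamma)$ has an edge and no cycles, while $X(\Gamma)\simeq Y(\Gamma)\simeq0$. This contradicts Lemma 7.2(b). ∎
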